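\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Vmin}{\operatorname{Vol}_{\min}}
\newcommand{\Vcup}{\operatorname{Vol}_{\cup}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}

\title[Large recombination and circle collapse]{Large Recombination and Circle Collapse on Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least volume in a homology class of a Calabi--Yau manifold can be smaller, by an arbitrarily large factor, than the volume of every sum of holomorphic and antiholomorphic cycles in that class. This answers a question of Demirtas, Long, McAllister and Stillman. On collapsing $K3$ surfaces we find the leading asymptotics of both quantities by lifting one affine segment to two different calibrated cycles. With holonomy $SU(n)$ we give examples for all $n\geq 3$ and all even cycle dimensions. We also show that the volume bound suggested by the weak gravity conjecture always holds on a sublattice of finite index, but holds with no uniform constant on the full lattice.
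\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(X,g)$ be a compact Ricci-flat K\"ahler manifold. We call a subvariety \emph{holomorphic} if it is complex for some parallel orthogonal complex structure. A $K3$ surface has a two-sphere of such structures. If the holonomy is $SU(n)$ with $n\geq3$, there are only $\pm I$. Two volumes can be attached to a class $\gamma\in H_{2m}(X,\Z)$:
\begin{itemize}
\item $\Vmin(\gamma)$, the least mass of an integral cycle in $\gamma$;
\item $\Vcup(\gamma)$, the infimum of $\sum|k_i|\Vol(W_i)$ over all expressions $\gamma=\sum k_i[W_i]$ with $k_i\in\Z$ and $W_i$ holomorphic.
\end{itemize}
The second is governed by periods and algebraic geometry, while the first involves the Ricci-flat metric. They agree on effective classes, by Wirtinger's inequality. In general the pieces $W_i$ may fuse into something smaller. The gain is measured by the \emph{recombination fraction}
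\[
\mathfrak r(\gamma)=\frac{\Vcup(\gamma)}{\Vmin(\gamma)}-1 .
\]

\begin{ex}
On a flat four-torus, every closed oriented stable minimal surface is holomorphic, by a theorem of Micallef \cite{Mic}. Hence $\mathfrak r$ vanishes on all of $H_2$, however collapsed the torus may be.
\end{ex}

Micallef and Wolfson \cite{MW06} found a $K3$ metric and a class with $\mathfrak r>0$. In string theory, $\Vcup$ is commonly used as a substitute for $\Vmin$ when estimating instanton effects. This led Demirtas, Long, McAllister and Stillman \cite{DLMS1,DLMS2} to two geometric questions.
\begin{enumerate}
\item Can $\mathfrak r$ be arbitrarily large? In particular, can all holomorphic cycles of a Calabi--Yau threefold be large while some nontrivial class has a small representative? Such a threefold is called \emph{vulnerable} in \cite{DLMS2}, where the existence of large recombination is recorded as open in every dimension.
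\item Is $\Vmin(\gamma)$ bounded by a constant of order one times the Hodge norm of $\gamma$? The weak gravity conjecture predicts this for divisor classes, at least on a sublattice of finite index.
\end{enumerate}

We answer both questions. Our starting point is the work of Picard and Trinca \cite{PT}. They consider $K3$ surfaces collapsing along circles to $\mathbb T^3/\Z_2$. A segment of the base lifts to a thin tube, which they close off by a cap in a Taub--NUT bubble at each end. After a hyperk\"ahler rotation adapted to its homology class, the resulting sphere deforms to a calibrated one.

We let the segment end in an Atiyah--Hitchin bubble. There the tube can be capped in two ways, so one segment has two calibrated lifts. In their difference the long tubes cancel, and only a small cycle in the bubble is left. Holomorphic curves are unable to stay inside this bubble, and so they cannot imitate the cancellation.

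\subsection{Main results}
Let $B=\mathbb T^3/\Z_2$ be a flat orbifold and let $q$ be one of its singular points. Fix a point $p$ at a small distance $\ell>0$ from $q$. Let $N$ be the simply connected Atiyah--Hitchin manifold, scaled so that its circle at infinity has length $2\pi$. Let $A$ be the infimum of the areas of integral cycles generating $H_2(N,\Z)\cong\Z$.

\begin{thm}\label{thm:K3}
There are hyperk\"ahler $K3$ surfaces $(M_\epsilon,g_\epsilon)$ collapsing to $B$, and classes $\alpha\in H_2(M_\epsilon,\Z)$ with $\alpha^2=-4$, such that as $\epsilon\to0$:
\begin{enumerate}
\item Every holomorphic curve has area at least $c\epsilon$, with $c>0$ fixed.
\item $\Vcup(k\alpha)=(4\pi\ell+o(1))\,k\epsilon$, uniformly in $k\geq1$.
\item $\Vmin(\alpha)=(A+o(1))\,\epsilon^2$, and $A>0$.
\end{enumerate}
In particular $\epsilon\,\mathfrak r(\alpha)\to 4\pi\ell/A$.
\end{thm}

We stress that each curve in (1) and (2) may use its own complex structure. The same cancellation can be arranged with holonomy $SU(n)$. Write $H_0,\dots,H_n$ for the hyperplane classes of the factors of $(\PP^1)^{n+1}$.

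\begin{thm}\label{thm:CY}
Let $n\geq3$. There are smooth hypersurfaces $X_t\subseteq(\PP^1)^{n+1}$ of multidegree $(2,\dots,2)$, for small $t>0$, with the following property. Give $X_t$ the Ricci-flat metric in the class $H_0+\dots+H_n$, which has holonomy $SU(n)$. Then for every $1\leq m\leq n-1$:
\begin{enumerate}
\item Every holomorphic subvariety of dimension $m$ has volume at least $1$.
\item There is a class $\alpha_m\in H_{2m}(X_t,\Z)$ of infinite order such that
\[
4k\leq \Vcup(k\alpha_m)\leq 4(m+1)k\quad (k\geq1),\qquad \lim_{t\to0}\Vmin(\alpha_m)=0 .
\]
\end{enumerate}
\end{thm}

\begin{rk}
Take $n=3$, multiply the K\"ahler class by any $R\gg1$, and then take $t$ small. Holomorphic curves have area at least $R$ and divisors have volume at least $R^2$. Yet some $2$-cycle and some $4$-cycle, both of infinite order in homology, have volume less than $1$. Thus vulnerable threefolds exist, for curves and divisors at once. Unlike Theorem \ref{thm:K3}, this result comes with no rate in $t$.
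\end{rk}

We turn to the second question. Let $X$ be a compact K\"ahler $n$-fold. For $\gamma\in H_{2n-2}(X,\Z)$, let $\xi_\gamma$ be the harmonic $2$-form Poincar\'e dual to $\gamma$, and set
\[
\|\gamma\|_H=\Vol(X)^{1/2}\,\|\xi_\gamma\|_{L^2}.
\]
When $n=3$ and $h^{2,0}=0$, the prediction \cite[(2.10)]{DLMS2} reads $\Vmin(\gamma)\leq2c\|\gamma\|_H$. It is checked there for effective classes with $c=\sqrt3/2$.

\begin{thm}\label{thm:WGC}
\leavevmode
\begin{enumerate}
\item Let $X$ be a compact K\"ahler $n$-fold and let $\kappa>\sqrt n$. There is an integer $k\geq1$ such that $\Vmin(\gamma)\leq\kappa\|\gamma\|_H$ for all $\gamma\in k\,H_{2n-2}(X,\Z)$.
\item For every $\kappa>0$ there are a simply connected threefold $X$ with a metric of holonomy $SU(3)$, and a class $\gamma\in H_4(X,\Z)$ of infinite order, such that $\Vmin(\gamma)>\kappa\|\gamma\|_H$.
\end{enumerate}
\end{thm}

So the sublattice prediction holds for every $c>\sqrt3/2$, with an index that depends on the metric, and the full lattice prediction fails for every $c$. These are statements about volumes of cycles; we make no claim about the physical conjecture itself. Part (1) is a short consequence of a theorem of Federer. Part (2) uses circle collapse again, this time with a class that cannot be carried by thin tubes.

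\subsection{Related works}
The closest earlier result is that of Micallef and Wolfson \cite{MW06}. As observed in \cite{DLMS2}, it gives positive recombination but not large recombination. In \cite{DLMS2}, large recombination is derived for an orientifold assuming the weak gravity conjecture. Long, Sheshmani, Vafa and Yau \cite{LSVY} use black branes to predict recombination for certain divisor classes in threefolds, and they expect it to occur for some curve classes too.

The stable sphere in the Atiyah--Hitchin manifold was studied in \cite{MW93}. Foscolo \cite{Fos} constructed the collapsing metrics used here, and he transplanted that sphere to $K3$. Further non-holomorphic minimal spheres appear in \cite{FT,Zhu}. What Theorem \ref{thm:K3} adds is the comparison with all holomorphic curves. The picture of an Atiyah--Hitchin bubble among Taub--NUT bubbles goes back to Sen \cite{Sen}. From \cite{PT} we take the lifting of segments and the realignment of the complex structure. We need only the areas of the lifts, so we can use Riemann--Roch in place of their gluing theorem.

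For $n=3$, the family in Theorem \ref{thm:CY} degenerates to a threefold with an elliptic curve of $A_1$ singularities. This is the situation in which Wilson \cite{Wil} found that the K\"ahler cone can jump. The comparison of stable and $L^2$ norms behind Theorem \ref{thm:WGC}(1) is standard in systolic geometry; see \cite{BK}. The sublattice conjecture is due to Heidenreich, Reece and Rudelius \cite{HRR}, who also gave string compactifications violating its full lattice version. That a multiple of a cycle can be unexpectedly cheap goes back to Young \cite{You}.

\subsection{Organization}
The sections are arranged as follows.

\textbf{Section 2.} We recall which classes on a $K3$ surface are calibrated.

\textbf{Section 3.} We describe the caps available in the local models.

\textbf{Section 4.} We summarize Foscolo's metrics and show that no holomorphic curve fits inside a bubble.

\textbf{Section 5.} We construct the two lifts of a segment and prove Theorem \ref{thm:K3}. The sharp lower bound comes from slicing along the distance to $q$.

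\textbf{Section 6.} We prove Theorem \ref{thm:CY}. The two lifts are now cut out by the two rulings of a quadric which degenerates to a cone.

\textbf{Section 7.} We prove Theorem \ref{thm:WGC}.

Throughout, $c$ and $C$ denote positive constants independent of $\epsilon$. We use the slicing, isoperimetric and decomposition theorems for integral currents from \cite{Fed69}.

\section{Hyperk\"ahler four-manifolds}

\subsection{Periods}
Let $M$ be a $K3$ surface with hyperk\"ahler triple $(\omega_1,\omega_2,\omega_3)$ and volume $V$. A unit vector $v\in\R^3$ determines a complex structure $I_v$ with K\"ahler form $\omega_v=\sum v_i\omega_i$. We identify $H_2(M)$ with $H^2(M)$ and put
\[
\Per(\gamma)=\Big(\int_\gamma\omega_1,\int_\gamma\omega_2,\int_\gamma\omega_3\Big)\in\R^3 .
\]
Each $\omega_v$ is a calibration, so $\Vmin(\gamma)\geq|\Per(\gamma)|$. Let $\gamma^\pm$ be the self-dual and anti-self-dual parts of $\gamma$, with their $L^2$ norms. Since $[\omega_i]\cdot[\omega_j]=2V\delta_{ij}$, we have
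\begin{equation}\label{eq:hodge}
|\gamma^+|=\frac{|\Per(\gamma)|}{\sqrt{2V}},\qquad \gamma^2=|\gamma^+|^2-|\gamma^-|^2 .
\end{equation}

\subsection{Realignment}
The following lemma is well known; compare \cite{MW06}.

\begin{lem}\label{lem:RR}
An irreducible holomorphic curve of class $\gamma$ has area $|\Per(\gamma)|$, and $\gamma^2\geq-2$. Conversely, if $\gamma\neq0$ and $\gamma^2\geq-2$, then
\[
\Vcup(\gamma)=\Vmin(\gamma)=|\Per(\gamma)|.
\]
\end{lem}

\begin{proof}
The first statement follows from Wirtinger's equality and adjunction. For the second, choose a unit vector $v$ with $\Per(\gamma)=|\Per(\gamma)|\,v$. The holomorphic volume form of $I_v$ has zero period on $\gamma$, so $\gamma$ is the class of an $I_v$-holomorphic line bundle. Its Euler characteristic is $2+\gamma^2/2\geq1$. By Serre duality, $\gamma$ or $-\gamma$ is effective. As $\omega_v\cdot\gamma\geq0$, it is $\gamma$ that is effective, and the corresponding divisor has area $|\Per(\gamma)|$.
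\end{proof}

\section{Atiyah--Hitchin geometry}

\subsection{The local models}
We use two ALF spaces; see \cite{AH} and \cite[\S3]{Fos}.

The Taub--NUT space is diffeomorphic to $\R^4$. Its end is a circle bundle over the complement of a ball in $\R^3$, given by the Hopf fibration. Two Hopf fibres link once. Hence discs bounding two distinct fibres in a large ball have intersection number $\pm1$.

The Atiyah--Hitchin manifold $N$ is a plane bundle of Euler number $-4$ over $S^2$. Let $\alpha$ be the class of the zero section, so $\alpha^2=-4$. The end of $N$ is a circle bundle over the complement of a ball in $\R^3/\Z_2$. Let $K\subseteq N$ be the compact domain whose boundary $Y$ is the circle bundle over a large round $\R\PP^2$. Then $K$ is a deformation retract of $N$.

\subsection{Caps}
By Lefschetz duality, $c\mapsto c\cdot\alpha$ identifies $H_2(K,Y)$ with $\Z$. The exact sequence of the pair then gives
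\begin{equation}\label{eq:boundary}
H_1(Y,\Z)=\Z/4,\qquad [\partial c]=c\cdot\alpha \pmod 4 .
\end{equation}

\begin{lem}\label{lem:cap}
Every oriented fibre $f$ of $Y\to\R\PP^2$ bounds a chain $c$ in $K$ with $c\cdot\alpha=-2$. If $c,c'$ are such chains for two distinct fibres, then $c\cdot c'=-1$.
\end{lem}

\begin{proof}
The map $H_1(Y)\to H_1(\R\PP^2)=\Z/2$ is onto, and its kernel is generated by the fibre. Thus $[f]=2\in\Z/4$. By \eqref{eq:boundary}, a chain bounding $f$ meets $\alpha$ in $2$ modulo $4$. Adding a multiple of $\alpha$ gives $c$.

Let $f=\partial c$ and $f'=\partial c'$. Choose a projective line in $\R\PP^2$ through the base point of $f$ which misses that of $f'$. Since $Y$ is orientable, the circle bundle over this line is a Klein bottle. Cutting it along $f$ gives an annulus $a\subseteq Y$, disjoint from $f'$, with $\partial a=2f$. The closed cycle $2c-a$ meets $\alpha$ in $-4$, so its class is $\alpha$. Therefore $2\,c\cdot c'=\alpha\cdot c'=-2$.
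\end{proof}

The chains $c$ and $c-\alpha$ are the two caps mentioned in the introduction. They meet $\alpha$ in $-2$ and $+2$.

\section{Collapsing K3 surfaces}

\subsection{Foscolo's metrics}
Mark the eight singular points $q=q_1,\dots,q_8$ of $B$, together with eight distinct regular points $p=p_1,\dots,p_8$. We take $\ell$ small and place $p_2,\dots,p_8$ so that the ball of radius $2\ell$ about $q$ is a flat cone over $\R\PP^2$ containing no marked point other than $q$ and $p$. Let $\rho$ be the distance to the set of marked points.

Set $N_x=N$ when $x=q_j$, and let $N_x$ be the Taub--NUT space when $x=p_i$. In the notation of \cite{Fos,PT} all weights are $m_j=k_i=1$, so the balancing condition $\sum m_j+\sum k_i=16$ holds. We need only the following $C^0$ description of the resulting metrics. It comes from \cite[\S\S4--6]{Fos}; see also \cite[\S4]{PT}.

\begin{thm}[Foscolo]\label{thm:Fos}
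There is $R_0>0$ such that, for small $\epsilon$, there is a hyperk\"ahler $K3$ surface $(M_\epsilon,g_\epsilon)$ made of a bulk and sixteen cores $K_x$, with the following properties.
\begin{enumerate}
\item The bulk is a circle bundle $\pi$ over $\{\rho\geq R_0\epsilon\}\subseteq B$. It has a connection form $\theta$, defined up to sign, with period $2\pi$ on the fibres and $|d\theta|_{g_B}\leq C\rho^{-2}$. For $g^{\rm cyl}_\epsilon=\pi^*g_B+\epsilon^2\theta^2$ we have
\begin{equation}\label{eq:cyl}
|g_\epsilon-g^{\rm cyl}_\epsilon|_{g^{\rm cyl}_\epsilon}\leq\min\big\{\tfrac12,\ C\epsilon\rho^{-1}+o(1)\big\}.
\end{equation}
\item Each $K_x$ is a fixed compact domain in $N_x$, bounded by the circle bundle at radius $R_0$. The identification extends to the part of the bulk over a fixed ball about $x$, where $\pi$ is $\epsilon$ times the fibration of the end of $N_x$. The metrics $\epsilon^{-2}g_\epsilon$ converge to the metric of $N_x$, uniformly on compact sets.
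\end{enumerate}
\end{thm}

We extend $\pi$ by sending $K_x$ to $x$. The theorem implies
\begin{equation}\label{eq:coarse}
c\epsilon\leq\Vol(M_\epsilon)\leq C\epsilon,\qquad d_B(\pi y,\pi z)\leq C\big(d_{g_\epsilon}(y,z)+\epsilon\big).
\end{equation}
From now on $\alpha\in H_2(M_\epsilon,\Z)$ is the class of the zero section in the core $K_q$. By Theorem \ref{thm:Fos}(2), applied to cycles in $N$ of area close to $A$,
\begin{equation}\label{eq:upperalpha}
\Vmin(\alpha)\leq(A+o(1))\,\epsilon^2 .
\end{equation}

\subsection{Minimizers are at least as thick as a tube}

\begin{lem}\label{lem:thick}
Let $T\neq0$ be an integral $2$-cycle in $M_\epsilon$ which minimizes mass in its class and has connected support. Then
\[
\mathbf M(T)\geq c\,\epsilon\,(\epsilon+\diam\operatorname{spt}T).
\]
\end{lem}

\begin{proof}
For some fixed $c_1>0$, each ball of radius $c_1\epsilon$ lies in a chart which is uniformly bi-Lipschitz to a Euclidean ball. Near a core this follows from Theorem \ref{thm:Fos}(2). In the bulk, write $\theta=d\psi+a$ in radial gauge over a ball of radius comparable to $\epsilon$. Then $\epsilon|a|\leq C\epsilon^2\rho^{-2}\leq C$, and \eqref{eq:cyl} gives the claim.

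Let $y\in\operatorname{spt}T$ and let $\mu(r)>0$ be the mass of $T$ in $B_r(y)$. For almost every $r\leq c_1\epsilon$, the slice of $T$ at radius $r$ has length at most $\mu'(r)$. It can be filled in the chart with area at most $C\mu'(r)^2$. Minimality gives $\mu\leq C(\mu')^2$, and integration gives $\mu(c_1\epsilon)\geq c\epsilon^2$.

A connected set of diameter $D$ contains the centres of at least $\max\{1,D/(2c_1\epsilon)\}$ disjoint balls of radius $c_1\epsilon$. Summing over these balls proves the lemma.
\end{proof}

\subsection{No holomorphic curve fits in a bubble}

\begin{prop}\label{prop:nosmall}
Every holomorphic curve in $(M_\epsilon,g_\epsilon)$ has area at least $c\epsilon$.
\end{prop}

\begin{proof}
There is a fixed $r_0>0$ such that, for small $\epsilon$, every subset of $B$ of diameter less than $r_0$ lies in a ball of one of three kinds.
\begin{itemize}
\item A ball whose preimage lies in the bulk and is $B^3\times S^1$.
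\item A ball about some $p_i$, whose preimage retracts to a $4$-ball.
\item A ball about some $q_j$, whose preimage retracts to a copy of $K$.
\end{itemize}
In the first two cases the preimage has $H_2=0$. In the third, every nonzero class has square $-4j^2\leq-4$ for an integer $j$.

An irreducible holomorphic curve $\Sigma$ has nonzero class and square at least $-2$. So it lies in none of these preimages, and $\diam\pi(\Sigma)\geq r_0$. By \eqref{eq:coarse}, $\diam\Sigma\geq c$. Since $\Sigma$ is calibrated, Lemma \ref{lem:thick} applies.
\end{proof}

\section{Recombination on K3}

\subsection{Two lifts of one segment}
Let $\sigma$ be the segment of length $\ell$ from $q$ to $p$.

\begin{prop}\label{prop:lifts}
There are classes $\delta_1,\delta_2\in H_2(M_\epsilon,\Z)$ with
\[
\delta_1-\delta_2=\alpha,\qquad \delta_1^2=\delta_2^2\geq-2,\qquad \Vmin(\delta_i)\leq(2\pi\ell+o(1))\,\epsilon .
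\]
\end{prop}

\begin{proof}
Let $\tau$ be the tube lying over $\sigma\cap\{\rho\geq R_0\epsilon\}$. Its area for $g^{\rm cyl}_\epsilon$ is $2\pi\epsilon(\ell-2R_0\epsilon)$. By \eqref{eq:cyl}, its area for $g_\epsilon$ differs from this by $O(\epsilon^2|\log\epsilon|)+o(\epsilon)$.

Close $\tau$ by a disc $b$ in $K_p$, and by a cap $c$ in $K_q$ as in Lemma \ref{lem:cap}. These can be chosen independently of $\epsilon$ in the local models, so their areas are $O(\epsilon^2)$. Put
\[
\delta_1=[c+\tau+b],\qquad\delta_2=\delta_1-\alpha .
\]
The area bounds follow, using \eqref{eq:upperalpha} for $\delta_2$.

To compute $\delta_1^2$, push $\sigma$ off itself within the base of the bulk. This gives a tube $\tau'$ disjoint from $\tau$. Extending the push-off to the caps gives a homologous cycle $c'+\tau'+b'$ with $c'\cdot\alpha=-2$. By Lemma \ref{lem:cap},
\[
\delta_1^2=c\cdot c'+b\cdot b'=-1\pm1\geq-2 .
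\]
Finally $\delta_1\cdot\alpha=-2$, so $\delta_2^2=\delta_1^2+4-4=\delta_1^2$.
\end{proof}

Both classes are nonzero, because $\delta_i\cdot\alpha=\mp2$. By Lemma \ref{lem:RR} each is represented by a holomorphic curve of area $\Vmin(\delta_i)$. Hence
\begin{equation}\label{eq:cupupper}
\Vcup(k\alpha)\leq(4\pi\ell+o(1))\,k\epsilon .
\end{equation}

\subsection{Slicing}
We next show that a cycle which meets $\alpha$ as the $\delta_i$ do must pay for a whole tube.

\begin{lem}\label{lem:slice}
If $\gamma\cdot\alpha\not\equiv0\pmod4$, then $\Vmin(\gamma)\geq(2\pi\ell-o(1))\,\epsilon$, uniformly in $\gamma$.
\end{lem}

\begin{proof}
Fix $R>\max\{R_0,4\}$ and let $d=d_B(q,\pi(\cdot))$. For $R\epsilon\leq r\leq\ell-R\epsilon$, the level set $Y_r=\{d=r\}$ is a circle bundle over a round $\R\PP^2$ of radius $r$. It bounds a copy of $K$, and $\rho\geq R\epsilon$ on it.

Let $T$ be a cycle in $\gamma$. For almost every such $r$, the slice $T_r$ is an integral $1$-cycle in $Y_r$. By \eqref{eq:boundary} its class in $H_1(Y_r)$ is nonzero. So one of the closed loops $\lambda$ making up $T_r$ is not null-homotopic in $Y_r$.

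We claim that $\lambda$ has $g^{\rm cyl}_\epsilon$-length at least $(2\pi-CR^{-2})\epsilon$. We may assume the length is less than $2\pi\epsilon$. Then $\pi(\lambda)$ lies in an embedded disc of radius $\pi\epsilon$ in $\R\PP^2$. In radial gauge over this disc,
\[
\theta=d\psi+a,\qquad |a|\leq C\epsilon\,(R\epsilon)^{-2}.
\]
The winding number of $\psi$ along $\lambda$ is nonzero, since otherwise $\lambda$ would be null-homotopic. Thus $|\int_\lambda\theta|\geq2\pi-CR^{-2}$. The length of $\lambda$ is at least $\epsilon|\int_\lambda\theta|$, which proves the claim.

The function $d$ has unit gradient for $g^{\rm cyl}_\epsilon$. The coarea inequality and \eqref{eq:cyl} therefore give
\[
\mathbf M(T)\geq\big(1-CR^{-1}-o(1)\big)\,(2\pi-CR^{-2})\,\epsilon\,(\ell-2R\epsilon).
\]
Let $\epsilon\to0$ and then $R\to\infty$.
\end{proof}

\subsection{The cost of holomorphic representatives}

\begin{prop}\label{prop:dual}
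Let $\Sigma$ be an irreducible holomorphic curve of class $\gamma$ and area $a$. Then, uniformly in $\Sigma$,
\begin{equation}\label{eq:dual}
|\gamma\cdot\alpha|\leq(1+o(1))\,\frac{a}{\pi\ell\epsilon}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:hodge}, \eqref{eq:coarse} and \eqref{eq:upperalpha}, we have $|\alpha^+|=O(\epsilon^{3/2})$, and so $|\alpha^-|=2+o(1)$. By Lemma \ref{lem:RR},
\[
|\gamma^+|\leq Ca\epsilon^{-1/2},\qquad|\gamma^-|\leq\sqrt2+Ca\epsilon^{-1/2}.
\]
The Cauchy--Schwarz inequality on the two summands gives
\begin{equation}\label{eq:CS}
|\gamma\cdot\alpha|\leq2\sqrt2+o(1)+Ca\epsilon^{-1/2}.
\end{equation}

Suppose first that $a\geq\epsilon^{3/4}$. Then the right-hand side of \eqref{eq:CS} is at most $(3\epsilon^{1/4}+C\epsilon^{1/2})\,a/\epsilon$, which implies \eqref{eq:dual}.

Suppose next that $a\leq\epsilon^{3/4}$. For small $\epsilon$ the right-hand side of \eqref{eq:CS} is less than $3$, so $|\gamma\cdot\alpha|\leq2$. If $\gamma\cdot\alpha=0$ there is nothing to prove. Otherwise Lemma \ref{lem:slice} gives $a\geq(2\pi\ell-o(1))\epsilon$, and \eqref{eq:dual} follows again.
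\end{proof}

\subsection{Proof of Theorem \ref{thm:K3}}
Part (1) is Proposition \ref{prop:nosmall}.

For (2), suppose that $k\alpha=\sum k_i[\Sigma_i]$ with $\Sigma_i$ irreducible and holomorphic. Pairing with $\alpha$ and using \eqref{eq:dual}, we obtain
\[
4k\leq\sum|k_i|\,\big|[\Sigma_i]\cdot\alpha\big|\leq\frac{1+o(1)}{\pi\ell\epsilon}\sum|k_i|\Vol(\Sigma_i).
\]
Together with \eqref{eq:cupupper}, this proves (2).

For (3), let $T$ minimize mass in $\alpha$, and split it into indecomposable cycles whose masses add up to $\mathbf M(T)$. Each of them is minimizing and has connected support. By Lemma \ref{lem:thick} and \eqref{eq:upperalpha}, there are finitely many of them, and each has mass at least $c\epsilon^2$ and diameter at most $C\epsilon$. In particular $A>0$.

Let $T'$ be the sum of those which meet the zero section of $K_q$. It is supported in a compact subset of $N$ independent of $\epsilon$. Its class in $N$ is $j\alpha$ for some integer $j$. The other components miss the zero section, so $-4j=T'\cdot\alpha=T\cdot\alpha=-4$ and $j=1$. Theorem \ref{thm:Fos}(2) now gives $\mathbf M(T')\geq(A-o(1))\epsilon^2$. With \eqref{eq:upperalpha}, this proves (3). \qed

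\section{Recombination in higher dimensions}

The proof above used two calibrated cycles which agree outside a small region and are not homologous. We now produce such a pair algebraically.

\subsection{The degeneration}
Consider the quadrics
\[
Q_\tau=\{x_0x_1=x_2^2-\tau x_3^2\}\subseteq\PP^3 .
\]
For $\tau\neq0$ we have $Q_\tau\cong\PP^1\times\PP^1$, while $Q_0$ is a cone with vertex $o=[0:0:0:1]$. Let $\Pi=(\PP^1)^{n-1}$. Let $G(x,y)$ be a general polynomial on $\PP^3\times\Pi$ of degree $2$ in each factor, and put
\[
\mathcal X_\tau=(Q_\tau\times\Pi)\cap\{G=0\}.
\]
By Bertini's theorem, $\mathcal X_0$ is smooth away from $Z=\mathcal X_0\cap(\{o\}\times\Pi)$, and $Z$ is smooth. Near a point of $Z$, the family is the product of $\{x_0x_1=x_2^2-\tau\}$ with an open subset of $Z$. So $\mathcal X_0$ is normal and Gorenstein with canonical singularities. Over a small disc, the total space and the fibres with $\tau\neq0$ are smooth. By adjunction the relative canonical bundle is trivial.

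Set $X_t=\mathcal X_{t^2}$. It is a hypersurface of multidegree $(2,\dots,2)$ in $(\PP^1)^{n+1}$, where $H_0,H_1$ correspond to the two factors of the quadric. The ample bundle $L=\mathcal O(1;1,\dots,1)$ on $\PP^3\times\Pi$ restricts to the class
\[
J=H_0+\dots+H_n .
\]
By the Lefschetz theorem, $X_t$ is simply connected and $h^{j,0}=0$ for $0<j<n$. Hence its Ricci-flat metrics have holonomy $SU(n)$.

Let $\omega_\tau\in c_1(L)$ be the Ricci-flat form on $\mathcal X_\tau$, and let $\omega_{FS}\in c_1(L)$ be a K\"ahler form on $\PP^3\times\Pi$. We use the following result. It holds for any polarized smoothing, with trivial relative canonical bundle, of a projective variety with canonical singularities.

\begin{thm}[Eyssidieux--Guedj--Zeriahi \cite{EGZ}, Rong--Zhang \cite{RZ}]\label{thm:RZ}
There is a bounded $\omega_{FS}$-plurisubharmonic function $u$ on $\mathcal X_0$ such that $\omega_0=\omega_{FS}+i\partial\bar\partial u$ is a smooth Ricci-flat K\"ahler form on the regular part. In a smooth trivialization of the family near any compact subset of the regular part, the metrics of $\omega_\tau$ converge smoothly to that of $\omega_0$ as $\tau\to0$.
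\end{thm}

\subsection{Two cycles with the same limit}
Consider the lines $\ell_s=\{x_0=0,\ x_2=sx_3\}\subseteq\PP^3$. For $t\neq0$, the lines $\ell_t$ and $\ell_{-t}$ lie on $Q_{t^2}$. They meet, so they belong to opposite rulings. Both converge to the line $\ell_0$ through the vertex.

Fix $1\leq m\leq n-1$. Let $\Pi_m\cong(\PP^1)^m\subseteq\Pi$ be obtained by fixing the last $n-1-m$ coordinates, and put
\[
W_s=(\ell_s\times\Pi_m)\cap\{G=0\}.
\]
For general $G$ and small $s$, this is a smooth connected hypersurface of multidegree $(2,\dots,2)$ in $(\PP^1)^{m+1}$. Moreover $W_0\cap Z$ is a proper subvariety of $W_0$. Choose diffeomorphisms $\psi_s:W_0\to W_s$ depending smoothly on $s$, with $\psi_0=\mathrm{id}$. We have $W_{\pm t}\subseteq X_t$, and we define
\[
\alpha_m=[W_t]-[W_{-t}]\in H_{2m}(X_t,\Z).
\]

\subsection{The holomorphic volumes}
Since $H_i^2=0$, the class $J^m/m!$ is integral. So the volume $J^m\cdot W/m!$ of an $m$-dimensional subvariety $W$ is a positive integer. This proves Theorem \ref{thm:CY}(1).

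On $\ell_s\times\Pi_m$ we have $J^{m+1}=(m+1)!$, and $W_s$ has class $2J$. Thus
\begin{equation}\label{eq:volW}
\Vol(W_{\pm t})=2(m+1),
\end{equation}
which gives $\Vcup(k\alpha_m)\leq4(m+1)k$.

For the lower bound, let $\beta=(H_0-H_1)J^{m-1}/m!$. The classes $J\pm(H_0-H_1)$ are nef, so
\[
|\beta\cdot W|\leq\Vol(W)
\]
for every $m$-dimensional subvariety $W$. Let $h$ be the hyperplane class of $\ell_{\pm t}$. The class $H_0-H_1$ restricts to $h$ on one of these lines and to $-h$ on the other. Since $h\,J^{m-1}\cdot2J=2\,m!$, we find $|\beta\cdot\alpha_m|=4$. Therefore $\alpha_m$ has infinite order, and $\Vcup(k\alpha_m)\geq4k$.

\subsection{Cancellation}
It remains to show that $\Vmin(\alpha_m)\to0$. The restriction of $u$ to the compact manifold $W_0$ is bounded and $\omega_{FS}$-plurisubharmonic. By Bedford--Taylor theory \cite{BT}, its Monge--Amp\`ere measure has the same total mass as $\omega_{FS}^m$ and does not charge proper subvarieties. Hence
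\[
\frac1{m!}\int_{W_0\setminus Z}\omega_0^m=2(m+1).
\]

Let $\eta>0$. Choose a compact domain $P\subseteq W_0\setminus Z$ with smooth boundary whose $\omega_0$-volume exceeds $2(m+1)-\eta$. Let $P'$ be the closure of $W_0\setminus P$. Trivialize the family $\mathcal X_\tau$ near $P$. In this trivialization, the two maps $\psi_{\pm t}|_P$ converge smoothly to the inclusion of $P$ as $t\to0$. Theorem \ref{thm:RZ} then has two consequences for small $t$.

First, $\Vol(\psi_{\pm t}(P))>2(m+1)-\eta$. The total volume is fixed by \eqref{eq:volW}, so
\[
\Vol(\psi_{\pm t}(P'))<\eta .
\]
This bounds the volumes of the two caps without any information on the metric near $Z$.

Second, the maps $\psi_{\pm t}|_P$ are joined by a homotopy $F:[0,1]\times P\to X_t$ along short $\omega_0$-geodesics of the trivialization. The derivative of $F$ along $P$ is bounded, and its derivative along $[0,1]$ tends to zero. So the $2m$-chain $E=F([0,1]\times\partial P)$ has volume less than $\eta$.

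By the homotopy formula, $\psi_t(P)-\psi_{-t}(P)$ differs from $\pm E$ by a boundary. Thus $\alpha_m$ is represented by the cycle
\begin{equation}\label{eq:small}
\psi_t(P')-\psi_{-t}(P')\pm E,
\end{equation}
whose mass is less than $3\eta$. This completes the proof of Theorem \ref{thm:CY}. \qed

\begin{rk}
When $m=1$, the set $W_0\cap Z$ is finite and we can take $P'$ to be a union of discs. Then \eqref{eq:small} is a sum of spheres, at least one of which is homotopically nontrivial. By Sacks--Uhlenbeck \cite{SU}, $X_t$ contains a branched minimal sphere of least area among the homotopically nontrivial ones. It is stable, and for small $t$ its area is less than $1$. So for every $n\geq3$ we obtain stable minimal spheres, neither holomorphic nor antiholomorphic, in manifolds with holonomy $SU(n)$.
\end{rk}

\section{The weak gravity inequality}

\subsection{The sublattice bound}
We prove Theorem \ref{thm:WGC}(1). Federer's theorem \cite{Fed74} states that on a compact Riemannian manifold,
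\[
\lim_{j\to\infty}\frac{\Vmin(j\gamma)}{j}
\]
is the infimum of the masses of real closed currents in the class $\gamma$.

The form $\xi_\gamma$ defines one such current. At each point we can write $\xi_\gamma=\sum_{i=1}^n\lambda_i\,e^{2i-1}\wedge e^{2i}$ in an orthonormal frame. The mass density is then at most $\sum|\lambda_i|\leq\sqrt n\,|\xi_\gamma|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:stable}
\lim_{j\to\infty}\frac{\Vmin(j\gamma)}{j}\leq\sqrt n\,\|\gamma\|_H .
\end{equation}

We now make this uniform. Using a fixed set of generators, there is $C_0$ with $\Vmin(\gamma)\leq C_0(\|\gamma\|_H+1)$ for all $\gamma$. Let $0<\eta<1$. By \eqref{eq:stable}, there are finitely many integral classes $\gamma_i$ whose directions are $\eta$-dense in the unit sphere of $H_{2n-2}(X,\R)$ and which satisfy $\Vmin(\gamma_i)\leq(\sqrt n+\eta)\|\gamma_i\|_H$.

Any $\gamma$ can be written as $j\gamma_i+\gamma'$, where $j\geq0$ and
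\[
j\|\gamma_i\|_H\leq\|\gamma\|_H,\qquad\|\gamma'\|_H\leq\eta\|\gamma\|_H+\max_i\|\gamma_i\|_H .
\]
By subadditivity,
\[
\Vmin(\gamma)\leq\big(\sqrt n+\eta+C_0\eta\big)\|\gamma\|_H+C_\eta .
\]
Choose $\eta$ with $\sqrt n+\eta+C_0\eta<\kappa$. The desired inequality then holds whenever $\|\gamma\|_H$ is large. If $k$ is a large multiple of the order of the torsion subgroup, every nonzero element of $k\,H_{2n-2}(X,\Z)$ has large norm. \qed

\subsection{A threefold with a short circle}
We now prove Theorem \ref{thm:WGC}(2). Let
\[
E_1=E_2=\C/(\Z+i\Z),\qquad E_3=\C/(\Z+i\epsilon\Z),
\]
with their flat metrics, and write $z_3=u+iv$. The $v$-circle has length $\epsilon$. The commuting involutions
\[
a(z)=(z_1,-z_2,-z_3),\qquad b(z)=(-z_1,z_2,\tfrac12-z_3)
\]
of $E_1\times E_2\times E_3$ preserve $dz_1\wedge dz_2\wedge dz_3$. Their product has no fixed points. Each of $a$ and $b$ fixes sixteen elliptic curves, which the other involution permutes freely. So the quotient has sixteen disjoint curves of $A_1$ singularities, each of area $1$. Let $X$ be its crepant resolution, a well-known model of Schoen's threefold \cite{Sch}, and let $D_1,\dots,D_{16}$ be the exceptional divisors.

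The orbifold fundamental group $\Gamma$ is generated by elements with fixed points in $\C^3$, so $X$ is simply connected. There is no invariant holomorphic $2$-form. Hence $X$ is projective and its Ricci-flat metrics have holonomy $SU(3)$.

Let $J_0$ be the pullback of the flat K\"ahler class. For small $s>0$ the class $J_s=J_0-s\sum D_i$ is K\"ahler. As $s\to0$, its Ricci-flat metric converges to the flat metric smoothly on compact subsets of $X\setminus\bigcup D_i$; see \cite{Tos}.

\subsection{A class of small Hodge norm}
An element of $\Gamma$ acts on the coordinate $v$ by $v\mapsto\pm v+j\epsilon$. The parity of $j$ is a homomorphism $\Gamma\to\Z/2$. It defines a double cover of $X$ branched exactly along the divisors lying over $v=\epsilon/2$. There are eight of these, say $D_1,\dots,D_8$. The branch locus of a double cover is even in homology, so there is $\gamma\in H_4(X,\Z)$ with
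\[
2\gamma=D_1+\dots+D_8 .
\]

On a K\"ahler threefold of volume $V$, the Lefschetz decomposition of a $(1,1)$-class gives
\[
\|\gamma\|_H^2=\big(\tfrac12\,\gamma\cdot J_s^2\big)^2-V\,\gamma^2\cdot J_s .
\]
We have $D_i\cdot J_0^2=0$ and $D_i^2\cdot J_0=-2$, and $V\to\epsilon/4$ as $s\to0$. Thus $\gamma^2\cdot J_0=-4$, so $\gamma$ has infinite order, and
\begin{equation}\label{eq:Hsmall}
\lim_{s\to0}\|\gamma\|_H=\sqrt\epsilon .
\end{equation}

\subsection{Slicing again}
Let $d=(|z_2|^2+u^2)^{1/2}$. The region $\{d<1/4\}$ of the torus is preserved by $a$ and is disjoint from its image under $b$. It therefore gives an open subset $E_1\times U$ of $X$, where $U$ is the resolution of $(B^3\times S^1)/\{\pm1\}$. The surface $U$ contains two exceptional spheres $S_0$ and $S_1$, lying over $v=0$ and $v=\epsilon/2$. By construction,
\[
\gamma\cdot S_0=0,\qquad\gamma\cdot S_1=-1 .
\]
For $0<r<1/4$, the level set $Y_r=\{d=r\}\subseteq U$ is a circle bundle over a round $\R\PP^2$ of radius $r$. The double cover of $U$ coming from $B^3\times S^1$ is branched along $S_0\cup S_1$. Over $Y_r$ it is the pullback of $S^2\to\R\PP^2$.

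Let $T$ be an integral $4$-cycle in $\gamma$. For almost every $(z_1,r)$, its slice in $\{z_1\}\times\{d\leq r\}$ is a $2$-chain with boundary in $Y_r$. This chain has odd intersection number with $S_0+S_1$. So the double cover has nontrivial monodromy along its boundary. The boundary therefore projects to the nonzero class of $H_1(\R\PP^2,\Z/2)$, and its length in the flat metric is at least $\pi r$. In contrast with Lemma \ref{lem:slice}, the slice cannot consist of short fibres.

The map $(z_1,d)$ is a Riemannian submersion for the flat metric. Fix $0<r_0<r_1<1/4$. On $\{r_0\leq d\leq r_1\}$ the Ricci-flat metrics converge uniformly to the flat one. The coarea inequality gives
\[
\mathbf M(T)\geq(1-o(1))\int_{r_0}^{r_1}\pi r\,dr
\]
as $s\to0$, uniformly in $T$. Letting $r_0\to0$ and $r_1\to1/4$, we conclude that
\[
\liminf_{s\to0}\Vmin(\gamma)\geq\frac{\pi}{32}.
\]
Given $\kappa$, choose $\epsilon$ with $\kappa\sqrt\epsilon<\pi/32$. By \eqref{eq:Hsmall}, we have $\Vmin(\gamma)>\kappa\|\gamma\|_H$ for small $s$. This completes the proof of Theorem \ref{thm:WGC}. \qed

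\end{document}
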